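\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bV{{\bf V}}
\def\sL{\mathcal{L}}
\def\sV{\mathcal{V}}
\def\Var{{\rm Var}_\pi}
\def\Tr{{\rm Tr}}
\def\Thit{{\rm T}_{\rm hit}}
\def\Tavg{{\rm T}_{\rm avg}}
\def\Tmax{{\rm T}_{\rm max}}
\def\Trel{{\rm T}_{\rm rel}}
\def\Tmix{{\rm T}_{\rm mix}}
\def\Tmeet{{\rm T}_{\rm meet}}
\newcommand{\Ind}[1]{\mathbb{I}_{#1}}

\begin{document}

\title{On the coalescence time and the average hitting time of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be the time that coalescing random walks on a finite Markov chain need to merge into one. Oliveira showed that, for reversible chains, $\E[C]$ is at most a universal multiple of the \emph{largest} expected hitting time. We prove that $\E[C]$ is at most $25$ times the \emph{average} hitting time, or Kemeny's constant. This bound can be exponentially smaller, and up to the factor $25$ it is the best one that depends continuously on the spectrum alone. It extends to non-reversible chains through the additive symmetrization.

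We also show that Oliveira's inequality holds with constant $2$, and with the optimal constant $1+o(1)$ when the relaxation time is negligible, and we remove the mixing time from his bound on the time until $k$ clusters remain. The proofs apply one of Burkholder's martingale functions to a family of quadratic energies of the voter model.
\end{abstract}

\section{Introduction}

Let $Q$ generate an irreducible continuous-time Markov chain on a set $\bV$ of $n\geq 2$ states, with stationary distribution $\pi$. The basic example is the rate-one random walk on a connected graph. Place walkers on some or all of the states and let them move independently according to $Q$, with the rule that walkers who meet stay together forever. We write $C_k$ for the first time at which at most $k$ clusters are left. Our subject is the \emph{coalescence time} $C\equiv C_1$.

The complete graph $K_n$ shows what kind of answer to expect. There $j$ clusters become $j-1$ at rate $j(j-1)/(n-1)$. With all vertices initially occupied,
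\begin{equation}\label{eq:complete}
\E[C_k]=(n-1)\left(\frac1k-\frac1n\right)\qquad(1\leq k\leq n).
\end{equation}
Thus $\E[C]$ is close to $n-1$, the expected time for one walker to hit a given other vertex.

Let $H_v$ be the hitting time of $v$ and $\Thit^Q\equiv\max_{x,v}\E_x[H_v]$. Answering a question of Aldous and Fill \cite[Chapter 14, Open Problem 13]{AF}, Oliveira \cite{O12} proved that all reversible chains satisfy
\begin{equation}\label{eq:oliveira}
\E[C]\leq K\,\Thit^Q\qquad\mbox{and}\qquad \E[C_k]\leq K_1\left(\frac{\Thit^Q}{k}+\Tmix^Q\right).
\end{equation}
Here $K,K_1$ are unspecified universal constants and $\Tmix^Q$ is the mixing time. Oliveira and Peres \cite{OP} carried the first inequality over to lazy discrete-time chains. As far as we know, \eqref{eq:oliveira} is still the best general estimate in terms of hitting times; see \cite{KPT} for a recent use.

A single rarely visited state is enough to make $\Thit^Q$ huge, although such a state need not delay coalescence at all. Aldous \cite[Section 5.4]{A13} observes that the bound is uninformative when $\pi$ has exponentially rare states. This suggests the following question.

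\begin{problem}\label{problem:main}
Can the worst target in \eqref{eq:oliveira} be replaced by a target drawn from $\pi$?
\end{problem}

We show that it can. For reversible $Q$, put $u(v)\equiv\E_\pi[H_v]$ and
\begin{equation}\label{eq:params}
\Tavg^Q\equiv\sum_{v\in\bV}\pi(v)u(v),\qquad \Tmax^Q\equiv\max_{v\in\bV}u(v),
\end{equation}
so that $\Tavg^Q\leq\Tmax^Q\leq\Thit^Q$. The average hitting time $\Tavg^Q$ is also known as Kemeny's constant. With the sign convention of Section~\ref{sec:markov}, let $0=\lambda_1<\lambda_2\leq\dots\leq\lambda_n$ be the eigenvalues of $Q$, and let $\Trel^Q\equiv1/\lambda_2$.

\begin{theorem}\label{thm:main}
For every irreducible reversible $Q$ and every initial placement of the walkers,
$$\E[C]\leq 25\,\Tavg^Q=25\sum_{i=2}^n\frac1{\lambda_i}.$$
\end{theorem}

Two examples illustrate the gain. In both, all states are initially occupied.

\begin{itemize}
\item Take the walk on $\{1,\dots,n\}$ that steps down at rate $2$ and up at rate $1$. Here $\Thit^Q$ is exponential in $n$. Since $\lambda_2$ is bounded away from $0$, Theorem~\ref{thm:main} gives the correct order $\E[C]=O(n)$.
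\item Take the lollipop graph, a clique on $m$ vertices with a path of $m$ more vertices attached. Here $\Thit^Q=\Theta(m^3)$. By the commute time identity, $\Tavg^Q$ is the number of edges times the $\pi\times\pi$-average of the effective resistance. Two clique vertices are at resistance $2/m$, and the other pairs have total mass $O(1/m)$ and resistance $O(m)$. Hence $\E[C]=O(m^2)$. This is sharp, because walkers from the two ends cannot meet before one of them reaches the middle of the path.
\end{itemize}

Other general estimates are known for lazy discrete-time walks on graphs. Cooper, Els\"asser, Ono and Radzik \cite{CEOR} prove $\E[C]=O(\Trel(\ln^4n+1/\sum_v\pi(v)^2))$. Berenbrink et al.\ \cite{BGKM} give a bound in terms of conductance. Kanade, Mallmann-Trenn and Sauerwald \cite{KMS} prove $\E[C]=O(\Tmeet+\sqrt{\Tmeet\Tmix}\,\ln n)$, where $\Tmeet$ is the largest expected meeting time of two walkers. These can be smaller than $\Tavg$, as on a star, but none of them gives better than $m^2\ln m$ on the lollipop. The closest precedent for Theorem~\ref{thm:main} concerns \emph{two} walkers: Aldous's refined meeting time bound \cite{A91} implies $\Tmeet=O(\Tavg)$.

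Theorem~\ref{thm:main} is optimal among spectral bounds, up to the constant. Proposition~\ref{prop:sharp} shows that any continuous function of the eigenvalues that bounds $\E[C]$ for all reversible chains is at least $\sum_{i\geq2}1/\lambda_i$.

Our second result concerns the constant $K$ in \eqref{eq:oliveira}, which is at least $1$ by \eqref{eq:complete}.

\begin{theorem}\label{thm:constant}
In the setting of Theorem~\ref{thm:main},
$$\E[C]\leq\Tmax^Q+\min\left\{\Tmax^Q,\ \sqrt{8\,\Tmax^Q\Trel^Q}\right\}.$$
In particular $\E[C]\leq2\,\Thit^Q$, and $\E[C]\leq(1+o(1))\,\Thit^Q$ along any sequence of chains with $\Trel^Q=o(\Thit^Q)$.
\end{theorem}

For \emph{transitive} chains with $\Trel^Q=o(\Thit^Q)$, the asymptotics of $C$ are known from the mean field theorem of \cite{O13} together with \cite{H}. Theorem~\ref{thm:constant} needs no symmetry.

The third result removes the mixing time from \eqref{eq:oliveira}. Let $S_t$ be the set of states occupied at time $t$.

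\begin{theorem}\label{thm:Ck}
In the setting of Theorem~\ref{thm:main}, for all $v\in\bV$, $t>0$ and integers $k\geq1$,
$$\P(v\in S_t)\leq\frac{2\pi(v)}{1-e^{-t/\Tmax^Q}}\qquad\mbox{and}\qquad\E[C_k]\leq\frac{9\,\Tmax^Q}{k}.$$
\end{theorem}

For symmetric jump rates, Hermon, Li, Yao and Zhang \cite{HLYZ} have earlier density bounds, which are sharp up to constants in the transitive case. The point of Theorem~\ref{thm:Ck} is that $\pi$ is arbitrary and the constants are explicit.

Finally, we drop reversibility. The inequalities \eqref{eq:oliveira} then fail: on the directed $n$-cycle $\Thit^Q=n-1$, while two walkers may need time of order $n^2$ to meet. The right general definition of $u$ turns out to be
\begin{equation}\label{eq:defu}
u(v)\equiv2\int_0^\infty\sum_{x\in\bV}\pi(x)\left(\frac{\P_x(X_t=v)}{\pi(v)}-1\right)^2dt,
\end{equation}
where $(X_t)_{t\geq0}$ is a single walker. This equals $\E_\pi[H_v]$ in the reversible case (Proposition~\ref{prop:u}). Let $Q^*$ be the time reversal of $Q$ and $Q^{\rm s}\equiv(Q+Q^*)/2$.

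\begin{theorem}\label{thm:nonrev}
Let $Q$ be any irreducible generator. Define $\Tavg^Q$ and $\Tmax^Q$ by \eqref{eq:params} and \eqref{eq:defu}, and set $\Trel^Q\equiv\Trel^{Q^{\rm s}}$. Then all the bounds in terms of these three parameters in Theorems \ref{thm:main}--\ref{thm:Ck} remain valid. Moreover,
$$\E[C]\leq25\,\Tavg^Q\leq25\,\Tavg^{Q^{\rm s}}.$$
\end{theorem}

For instance, the expected coalescence time on a connected Eulerian digraph is at most $25$ times Kemeny's constant of the underlying undirected multigraph.

\subsection{Application to the voter model}

In the voter model, each $x\in\bV$ holds an opinion and replaces it with the opinion of $y$ at the rate at which $Q$ jumps from $x$ to $y$. If all opinions are initially distinct, the consensus time has the law of $C$ for the fully occupied start (Section~\ref{sec:voter}). Identifying some of the opinions can only shorten it. We obtain:

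\begin{corollary}
For any irreducible $Q$ and any initial opinions, the expected consensus time is at most $\min\{25\,\Tavg^Q,\,2\,\Tmax^Q\}$.
\end{corollary}

\subsection{Main proof ideas}\label{sec:ideas}

The argument in \cite{O12} follows the walkers. We work instead with the voter model. Let $B_t$ be the set of sites that do not hold some given opinion. The mass $\pi(B_t)$ is a martingale, and we want to know how long it can stay at each scale $s\in(0,1]$. It is hard to use this martingale by itself, since its speed depends on the boundary of $B_t$.

We therefore pair it with a quadratic energy of the indicator $\Ind{B_t}$. Suppose this energy is a squared seminorm with two properties:
\begin{enumerate}
\item the mean motion of $\Ind{B_t}$ dissipates it at a rate of order $\pi(B_t)(1-\pi(B_t))$;
\item a change of opinion at $x$ moves $\Ind{B_t}$ by at most $\sqrt M\,\pi(x)$ in the seminorm.
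\end{enumerate}
The second property says that the jumps of $\Ind{B_t}/\sqrt M$ are dominated by those of $\pi(B_t)$. This is the situation of Burkholder's theory of differential subordination \cite{B}. A function from that theory shows that the total time spent at scale $s$ is $O(Ms)$.

For reversible $Q$ the Green function gives such a seminorm with $M=\Tmax^Q$, and a sum over dyadic scales recovers $\E[C]=O(\Thit^Q)$. To do better, note that a set of mass $s$ cannot hide inside a set of mass $s/8$. At scale $s$ we should thus be free to ignore the states with the largest values of $u$, up to total mass $s/8$. The difficulty is that opinions still change at the ignored states. The next Lemma deals with this. For $B,W\subset\bV$ with $W\neq\emptyset$, write
$$D_W(B)\equiv\frac{\pi(W\cap B)\,\pi(W\backslash B)}{\pi(W)},\qquad M_W\equiv\max_{v\in W}u(v).$$

\begin{lemma}[Energy Lemma; proven in Section~\ref{sec:energy}]\label{lem:energy}
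Let $Q$ be irreducible. For each non-empty $W\subset\bV$ there is a positive semidefinite symmetric bilinear form $\langle\cdot,\cdot\rangle_W$ on $\R^\bV$, with seminorm $\|\cdot\|_W$, such that:
\begin{enumerate}
\item[(a)] $\|\Ind{\bV}\|_W=0$;
\item[(b)] $\langle\Ind{B},Q\Ind{B}\rangle_W=D_W(B)$ for all $B\subset\bV$;
\item[(c)] $\|\Ind{\{x\}}\|_W\leq\sqrt{M_W}\,\pi(x)$ for all $x\in\bV$, including those outside $W$;
\item[(d)] $\|\Ind{B}\|_W^2\leq\Trel^Q\,\pi(B)$ for all $B\subset\bV$.
\end{enumerate}
\end{lemma}

With this Lemma, scale $s$ costs a multiple of $s$ times the upper $(s/8)$-quantile of $u$. These costs add up to a multiple of the mean of $u$, which is $\Tavg^Q$.

Several ingredients are borrowed. The function $\Phi_s$ of Section~\ref{sec:drift} is Burkholder's weak-type function \cite{B}, up to scaling and an affine term. Integrating it over $s$ is a standard device in that area \cite{Os}. For $W=\bV$ and reversible $Q$, our energy is a voter model counterpart of the hitting time martingale used for two walkers in \cite{A91,CTW} and \cite[Chapter 14]{AF}. Concave functions of $\pi(B_t)$ alone were used to bound consensus times in \cite{BGKM}.

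\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and relates $u$ to hitting times and eigenvalues. Section~\ref{sec:processes} constructs the processes. Section~\ref{sec:proofs} derives the Theorems from the Energy Lemma, which is proven in Section~\ref{sec:energy}. Section~\ref{sec:final} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

From here on $Q$ is irreducible, and it is not assumed reversible unless we say so. We drop the superscript $Q$ from its parameters.

\subsection{Basic notation}

We write $a_+\equiv\max\{a,0\}$. The indicator of a set or event $A$ is $\Ind{A}$, and $\triangle$ is the symmetric difference. For $f,g\in\R^\bV$ we let $\pi(f)\equiv\sum_x\pi(x)f(x)$, $(f,g)\equiv\pi(fg)$ and $\Var(f)\equiv\pi(f^2)-\pi(f)^2$. Adjoints are taken with respect to $(\cdot,\cdot)$. We set $g_v\equiv\Ind{\{v\}}/\pi(v)$.

\subsection{Markov chain basics}\label{sec:markov}

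If $q(x,y)\geq0$ ($x\neq y$) are the jump rates, then
$$Qf(x)=\sum_{y\neq x}q(x,y)(f(x)-f(y)),\qquad P_t\equiv e^{-tQ}.$$
Stationarity of $\pi$ means that $\pi(Qf)=0$ for all $f$. The adjoint $Q^*$ is the irreducible generator with rates $q^*(x,y)=\pi(y)q(y,x)/\pi(x)$, and $\sum_{y\neq x}q^*(x,y)=\sum_{y\neq x}q(x,y)$. The chain is reversible if $Q=Q^*$.

In general, $0=\lambda_1<\lambda_2\leq\dots\leq\lambda_n$ denote the eigenvalues of the reversible generator $Q^{\rm s}$, and $\Trel=1/\lambda_2$. Since $\frac{d}{dt}\Var(P_tf)=-2(P_tf,Q^{\rm s}P_tf)\leq-2\lambda_2\Var(P_tf)$, we have
\begin{equation}\label{eq:poincare}
\Var(P_tf)\leq e^{-2t/\Trel}\,\Var(f).
\end{equation}
Definition \eqref{eq:defu} reads $u(v)=2\int_0^\infty\Var(P_tg_v)\,dt$, so $0<u(v)<\infty$.

The reversible part of the next statement is classical \cite[Chapters 2 and 3]{AF}, and the inequality also follows from a trace inequality of Bernstein \cite{Be}. We include a direct proof.

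\begin{proposition}\label{prop:u}
We have $\Tavg\leq\sum_{i=2}^n1/\lambda_i$. If $Q$ is reversible, then equality holds and $u(v)=\E_\pi[H_v]$ for all $v$.
\end{proposition}

\begin{proof}
Restrict all operators to the invariant subspace $L_0\equiv\{f:\pi(f)=0\}$. The operator $G\equiv2\int_0^\infty P_t^*P_t\,dt$ is self-adjoint and positive definite there. Integrating the derivative of $P_t^*P_t$ gives
\begin{equation}\label{eq:lyap0}
Q^*G+GQ=2I.
\end{equation}
With $\bar g_v\equiv g_v-1$ we have $u(v)=(\bar g_v,G\bar g_v)$, and $(\bar g_v,f)=f(v)$ for $f\in L_0$. Expanding in an orthonormal eigenbasis of $G$ shows that $\Tavg=\Tr\,G$.

Multiply \eqref{eq:lyap0} by $G$ and take traces to get $\Tr(GQ^{\rm s}G)=\Tr\,G$. Cauchy--Schwarz for the product of $(Q^{\rm s})^{-1/2}$ and $(Q^{\rm s})^{1/2}G$ then yields
$$(\Tr\,G)^2\leq\Tr\big((Q^{\rm s})^{-1}\big)\,\Tr(GQ^{\rm s}G)=\Big(\sum_{i=2}^n\frac1{\lambda_i}\Big)\Tr\,G.$$

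If $Q$ is reversible, then $G=Q^{-1}$ and equality holds. The function $h(x)\equiv\E_x[H_v]$ satisfies $Qh=1$ off $v$ and $\pi(Qh)=0$, so $Qh=-\bar g_v$. Hence $G\bar g_v=\pi(h)-h$, and $u(v)=\pi(h)-h(v)=\E_\pi[H_v]$.
\end{proof}

In view of this Proposition, it suffices to prove the bounds in terms of $\Tavg$, $\Tmax$ and $\Trel$ for general irreducible $Q$. All four Theorems then follow.

\section{Processes with many walkers or opinions}\label{sec:processes}

The constructions in this section are standard; see \cite[Chapter 14]{AF}.

\subsection{Coalescing random walks}

Give each ordered pair $x\neq y$ an independent Poisson clock of rate $q(x,y)$. To a ring of this clock associate the map $\bV\to\bV$ that sends $x$ to $y$ and fixes all other points. If $\sigma_1,\dots,\sigma_m$ are the maps that occur during $[0,t]$, in chronological order, set
$$\varphi_t\equiv\sigma_m\circ\dots\circ\sigma_1.$$
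The paths $(\varphi_t(x))_{t\geq0}$ are coalescing random walks, and the occupied set is $S_t=\varphi_t(S_0)$. This set is increasing in $S_0$. It is therefore enough to treat $S_0=\bV$, \emph{which we assume from now on}.

\subsection{The voter model}\label{sec:voter}

Composing in the opposite order gives
$$\xi_t\equiv\sigma_1\circ\dots\circ\sigma_m.$$
When the clock of $(x,y)$ rings, $\xi_t(x)$ takes the value $\xi_{t-}(y)$. So $\xi_t$ is the voter model in which each site starts with its own name as its opinion. The clocks on $[0,t]$ are invariant in law under time reversal, so $\xi_t$ and $\varphi_t$ have the same law for each fixed $t$. Define
$$A_t^v\equiv\xi_t^{-1}(v),\qquad B_t^v\equiv\bV\backslash A_t^v,\qquad\beta_t\equiv\min_{v\in\bV}\pi(B_t^v).$$
The sets $A_t^v$ partition $\bV$, and $\beta_t=0$ exactly when $\xi_t$ is constant. Consequently
\begin{equation}\label{eq:dualdensity}
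\P(v\in S_t)=\P(A_t^v\neq\emptyset),
\end{equation}
\begin{equation}\label{eq:dualC}
\E[C]=\E\int_0^\infty\Ind{\{\beta_t>0\}}\,dt=\sum_{v\in\bV}\E\int_0^\infty(1-\pi(B_t^v))\,\Ind{\{B_t^v\neq\emptyset\}}\,dt.
\end{equation}
For the last equality, note that the integrands add up to $\sum_v\pi(A_t^v)=1$ before consensus, and that they all vanish afterwards.

\subsection{The voter model with two opinions}

Each of the processes $(A_t^v)_{t\geq0}$ and $(B_t^v)_{t\geq0}$ is a Markov chain on the subsets of $\bV$. Its generator, with the usual sign, is
$$\sL F(B)=\sum_{x\in\bV}\rho(x,B)\,\big(F(B\triangle\{x\})-F(B)\big),$$
where $\rho(x,B)\equiv\sum_{y\neq x}q(x,y)\,|\Ind{B}(y)-\Ind{B}(x)|$. Evaluating both sides at each point of $\bV$ shows that
\begin{equation}\label{eq:meanmotion}
\sum_{x\in\bV}\rho(x,B)\,\big(\Ind{B\triangle\{x\}}-\Ind{B}\big)=-Q\Ind{B}.
\end{equation}
Since $\pi(Q\Ind{B})=0$, the mass $\pi(B_t^v)$ is a martingale. By irreducibility $B_t^v$ is eventually absorbed at $\emptyset$ or $\bV$. It follows that it is absorbed at $\emptyset$ with probability $\pi(v)$.

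\section{Proofs of the main Theorems}\label{sec:proofs}

\subsection{A drift inequality}\label{sec:drift}

Fix a non-empty $W\subset\bV$. To each $B\subset\bV$ we attach three numbers:
$$b(B)\equiv\pi(B),\qquad w(B)\equiv\frac{\|\Ind{B}\|_W}{\sqrt{M_W}},\qquad r_W(B)\equiv b(B)+w(B).$$
We write $b,w,r$ when $B$ and $W$ are clear. Lemma~\ref{lem:energy}(c) and the triangle inequality give $w\leq b$. By Lemma~\ref{lem:energy}(a), $w$ is unchanged when $B$ is replaced by its complement, so also $w\leq1-b$. Hence
\begin{equation}\label{eq:r}
b\leq r\leq\min\{2b,1\}.
\end{equation}
For $s\in(0,1]$, define
$$\Phi_s(B)\equiv\min\{0,\ w^2-(s-b)_+^2\}=\left\{\begin{array}{ll}w^2-(s-b)^2,&r\leq s;\\ 0,&r\geq s.\end{array}\right.$$

\begin{proposition}\label{prop:drift}
For all $B\subset\bV$ and $s\in(0,1]$,
$$\sL\Phi_s(B)\leq-\frac{2}{M_W}\,D_W(B)\,\Ind{\{r_W(B)\leq s\}}.$$
\end{proposition}

\begin{proof}
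If $r>s$, then $\Phi_s$ takes its largest possible value at $B$, so $\sL\Phi_s(B)\leq0$.

Suppose $r\leq s$, and put $c\equiv s-b\geq w$. Given $x\in\bV$, let $B'\equiv B\triangle\{x\}$ and
$$h_x\equiv\pi(B')-\pi(B)=\pm\pi(x),\qquad\kappa_x\equiv\frac{\langle\Ind{B},\Ind{B'}-\Ind{B}\rangle_W}{M_W}.$$
Lemma~\ref{lem:energy}(c) gives $|\kappa_x|\leq w|h_x|$ and $w(B')^2\leq w^2+2\kappa_x+h_x^2$. We claim that
\begin{equation}\label{eq:tangent}
\Phi_s(B')\leq w^2-c^2+2ch_x+2\kappa_x.
\end{equation}
If $h_x\leq c$, this follows from $\Phi_s(B')\leq w(B')^2-(c-h_x)^2$. If $h_x>c$, the right-hand side of \eqref{eq:tangent} is at least
$$w^2-c^2+2h_x(c-w)=(c-w)(2h_x-c-w)\geq0\geq\Phi_s(B').$$
So \eqref{eq:tangent} holds in both cases. As $\Phi_s(B)=w^2-c^2$, we deduce
$$\sL\Phi_s(B)\leq2c\sum_x\rho(x,B)h_x+2\sum_x\rho(x,B)\kappa_x.$$
By \eqref{eq:meanmotion}, the first sum is $-\pi(Q\Ind{B})=0$ and the second is $-\langle\Ind{B},Q\Ind{B}\rangle_W/M_W$. Lemma~\ref{lem:energy}(b) completes the proof.
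\end{proof}

\begin{proposition}\label{prop:occupation}
For all non-empty $W\subset\bV$ and $s\in(0,1]$,
$$\sum_{v\in\bV}\E\int_0^\infty D_W(B_t^v)\,\Ind{\{r_W(B_t^v)\leq s\}}\,dt\leq\frac{M_W\,s^2}{2}.$$
\end{proposition}

\begin{proof}
Dynkin's formula, Proposition~\ref{prop:drift} and $\Phi_s(B_0^v)\leq0$ give
$$\frac2{M_W}\,\E\int_0^TD_W(B_t^v)\,\Ind{\{r_W(B_t^v)\leq s\}}\,dt\leq-\E[\Phi_s(B_T^v)].$$
Since $\Phi_s(\bV)=0$ and $\Phi_s(\emptyset)=-s^2$, the right-hand side tends to $s^2\pi(v)$ as $T\to\infty$. Now sum over $v$.
\end{proof}

\subsection{Construction of the sets $W_p$}

List the states as $v_1,\dots,v_n$ with $u(v_1)\geq\dots\geq u(v_n)$. Let $p_0\equiv0$ and $p_j\equiv\pi(\{v_1,\dots,v_j\})$. For $p\in(0,1)$, take the $j$ with $p_{j-1}\leq p<p_j$ and set
$$W_p\equiv\{v_j,\dots,v_n\},\qquad s_p\equiv\min\{8p,1\}.$$
Then $M_{W_p}=u(v_j)$, and therefore
\begin{equation}\label{eq:quantile}
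\pi(\bV\backslash W_p)\leq p,\qquad\int_0^1M_{W_p}\,dp=\Tavg.
\end{equation}
Define
$$R_p(t)\equiv\sum_{v\in\bV}D_{W_p}(B_t^v)\,\Ind{\{r_{W_p}(B_t^v)\leq s_p\}}\geq0.$$
Apply Proposition~\ref{prop:occupation} to $(W_p,s_p)$, multiply by $2/s_p^2$ and integrate over $p$. By Tonelli's theorem and \eqref{eq:quantile},
\begin{equation}\label{eq:budget}
\E\int_0^\infty\left(\int_0^1\frac{2R_p(t)}{s_p^2}\,dp\right)dt\leq\Tavg.
\end{equation}
We will show that the inner integral is bounded below until consensus is reached.

\begin{proposition}\label{prop:R}
Fix $t\geq0$ and write $\beta=\beta_t$.
\begin{enumerate}
\item If $1/8\leq p<1$, then $R_p(t)\geq(\beta-p)_+$.
\item If $0<p<1/8$ and $\beta/4\leq p\leq\beta$, then $R_p(t)\geq(1-\beta)(\beta-p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $W=W_p$. In the first case $s_p=1$, so all the indicators in $R_p(t)$ equal $1$ by \eqref{eq:r}. The numbers $\alpha_v\equiv\pi(W\cap A_t^v)$ add up to $\pi(W)$, and each is at most $1-\beta$. Thus
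$$R_p(t)=\sum_v\frac{\alpha_v}{\pi(W)}\,(\pi(W)-\alpha_v)\geq\pi(W)-(1-\beta)\geq\beta-p.$$

In the second case $\beta\leq4p<1/2$. Choose $v$ with $\pi(B_t^v)=\beta$. By \eqref{eq:r}, $r_W(B_t^v)\leq2\beta\leq s_p$, so $R_p(t)\geq D_W(B_t^v)$. The numbers $p'\equiv\pi(B_t^v\backslash W)$ and $p''\equiv\pi(A_t^v\backslash W)$ satisfy $p'+p''\leq p$. Using $\pi(W)\leq1$ and $\beta\leq1-\beta$, we get
\begin{align*}
D_W(B_t^v)&\geq(\beta-p')(1-\beta-p'')\\
&\geq\beta(1-\beta)-(1-\beta)p'-\beta p''\ \geq\ (1-\beta)(\beta-p).\qedhere
\end{align*}
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}}

Suppose $\beta_t=\beta>0$. By Proposition~\ref{prop:R}, the inner integral in \eqref{eq:budget} is at least
$$I(\beta)\equiv\Big(\beta-\frac18\Big)_+^2+\frac{1-\beta}{32}\,J(\beta),$$
where $J(\beta)\equiv0$ for $\beta>1/2$ and
$$J(\beta)\equiv\int_{\beta/4}^{\min\{\beta,1/8\}}\frac{\beta-p}{p^2}\,dp\qquad(0<\beta\leq1/2).$$

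\begin{claim}
$I(\beta)\geq1/25$ for all $\beta\in(0,1]$.
\end{claim}

\begin{proof}
If $\beta>1/2$, then $I(\beta)\geq9/64$. If $\beta\leq1/8$, then $J(\beta)=3-\ln4>8/5$, so $I(\beta)\geq7/160$.

Now let $1/8\leq\beta\leq1/2$ and $z\equiv\beta-1/8$. On this range $J(\beta)=4-8\beta+\ln(2\beta)$. We have $J(1/8)>8/5$, $J'(1/8)=0$ and $J''\geq-64$, so $J(\beta)/32\geq1/20-z^2$. Hence
\begin{align*}
I(\beta)&\geq z^2+\Big(\frac78-z\Big)\Big(\frac1{20}-z^2\Big)=\frac7{160}-\frac z{20}+\frac{z^2}8+z^3\\
&=\frac7{160}-\frac7{2500}+\frac18\Big(z-\frac2{25}\Big)^2+\Big(z-\frac1{10}\Big)^2\Big(z+\frac15\Big).
\end{align*}
This is at least $7/160-7/2500=0.04095>1/25$.
\end{proof}

The Claim, \eqref{eq:dualC} and \eqref{eq:budget} give
$$\frac{\E[C]}{25}=\E\int_0^\infty\frac{\Ind{\{\beta_t>0\}}}{25}\,dt\leq\Tavg,$$
which proves the Theorem.\qed

\subsection{Proof of Theorem~\ref{thm:constant}}

Take $W=\bV$ and write $M=M_\bV=\Tmax$, so that $D_\bV=b(1-b)$. For a non-negative function $F$ of non-empty sets, let
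$$\Lambda[F]\equiv\sum_{v\in\bV}\E\int_0^\infty F(B_t^v)\,\Ind{\{B_t^v\neq\emptyset\}}\,dt.$$
A non-empty set has $0<r\leq1$. For $0<\gamma<2$ we may thus write $r^{-\gamma}=1+\gamma\int_0^1\Ind{\{r\leq s\}}s^{-\gamma-1}\,ds$, and Proposition~\ref{prop:occupation} gives
\begin{equation}\label{eq:gamma}
\Lambda\left[\frac{b(1-b)}{r^\gamma}\right]\leq\frac M2\left(1+\gamma\int_0^1s^{1-\gamma}\,ds\right)=\frac M{2-\gamma}.
\end{equation}
Since $r=b+w$, equation \eqref{eq:dualC} says that
$$\E[C]=\Lambda[1-b]=\Lambda\left[\frac{b(1-b)}r\Big(1+\frac wb\Big)\right].$$
From $w\leq b$ and \eqref{eq:gamma} with $\gamma=1$ we get $\E[C]\leq2M$. On the other hand, Lemma~\ref{lem:energy}(d) and $r\leq2b$ imply
$$\frac wb\leq\sqrt{\frac{\Trel}{Mb}}\leq\sqrt{\frac{2\,\Trel}{Mr}}.$$
Using \eqref{eq:gamma} with $\gamma=1$ and $\gamma=3/2$, we conclude that
$$\E[C]\leq M+2M\sqrt{\frac{2\,\Trel}M}=M+\sqrt{8M\,\Trel},$$
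as required.\qed

\subsection{Proof of Theorem~\ref{thm:Ck}}

We keep $W=\bV$ and $M=\Tmax$, but now let $s$ vary with time. Define
$$F_s(B)\equiv1+\frac{\Phi_s(B)}{s^2}=\left\{\begin{array}{ll}(2sb-b^2+w^2)/s^2,&r\leq s;\\ 1,&r\geq s.\end{array}\right.$$
For fixed $B$ this is continuous and piecewise $C^1$ in $s\in(0,1]$. Since $w\leq b$ and $r\leq2b$,
\begin{equation}\label{eq:F}
F_s(B)\leq\frac{2b}s,\qquad\mbox{and}\qquad\partial_sF_s(B)\geq-\frac{2b}{s^2}\,\Ind{\{r\leq s\}}\ \mbox{ for }s\neq r.
\end{equation}
Moreover, $F_s(B)=\Ind{\{B\neq\emptyset\}}$ whenever $s<\min_x\pi(x)$.

Fix $t>0$ and set $s(\tau)\equiv1-e^{-(t-\tau)/M}$ for $0\leq\tau<t$, so that $s'=-(1-s)/M$. By \eqref{eq:F} and Proposition~\ref{prop:drift}, for all $B$ and all but finitely many $\tau$,
$$(\partial_\tau+\sL)F_{s(\tau)}(B)\leq\frac{2b}{Ms^2}\,\big((1-s)-(1-b)\big)\,\Ind{\{r\leq s\}}\leq0,$$
where the last step uses $b\leq r$. Hence $\E[F_{s(\tau)}(A_\tau^v)]$ is non-increasing on $[0,t)$. As $\tau\uparrow t$ we have $s(\tau)\downarrow0$, and this expectation tends to $\P(A_t^v\neq\emptyset)$. By \eqref{eq:dualdensity} and \eqref{eq:F},
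$$\P(v\in S_t)\leq F_{s(0)}(\{v\})\leq\frac{2\pi(v)}{1-e^{-t/M}}.$$

We turn to $C_k$. If $k\leq4$, Theorem~\ref{thm:constant} gives $\E[C_k]\leq2M\leq8M/k$. If $k\geq5$, let $t_k\equiv M\ln\frac{k+2}{k-2}$. Summing the last display over $v$ gives $\E[|S_{t_k}|-1]\leq k/2$, so $\P(C_k>t_k)\leq1/2$ by Markov's inequality. By monotonicity this holds from every initial set. The Markov property then gives $\P(C_k>jt_k)\leq2^{-j}$ for all integers $j\geq0$, and so $\E[C_k]\leq2t_k$. Finally,
$$k\ln\frac{k+2}{k-2}=4\sum_{j\geq0}\frac{(2/k)^{2j}}{2j+1}\leq5\ln\frac73<\frac92\qquad(k\geq5),$$
so $\E[C_k]\leq9M/k$.\qed

\subsection{Sharpness of the spectral bound}

\begin{proposition}\label{prop:sharp}
Let $\mu_1,\dots,\mu_m>0$ be arbitrary. There are irreducible reversible generators $Q_\delta$, $\delta>0$, on $m+1$ states whose non-zero eigenvalues converge to $\mu_1,\dots,\mu_m$ as $\delta\downarrow0$, and for which
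$$\liminf_{\delta\downarrow0}\E[C]\geq\sum_{i=1}^m\frac1{\mu_i}.$$
\end{proposition}

\begin{proof}
Take the birth-and-death chain on $\{0,\dots,m\}$ with $q(i,i-1)=\mu_i$ and $q(i-1,i)=\delta$ for $1\leq i\leq m$. The limit $Q_0$ is triangular with diagonal $0,\mu_1,\dots,\mu_m$, so the eigenvalues converge as stated. Under $Q_0$ the walker at $0$ never moves. Thus $C$ is at least the time that the walker from $m$ takes to reach $0$, which has mean $\sum_i1/\mu_i$. For each $t$, the probability $\P(C>t)$ is continuous in $\delta\geq0$, and Fatou's lemma finishes the proof.
\end{proof}

\section{On the Energy Lemma}\label{sec:energy}

\subsection{Preliminaries on the energy}

Fix a non-empty $W\subset\bV$. For $f,g\in\R^\bV$ let
$$\sV_W(f,g)\equiv\pi(fg\,\Ind{W})-\frac{\pi(f\Ind{W})\,\pi(g\Ind{W})}{\pi(W)}.$$
This is $\pi(W)$ times the covariance of $f$ and $g$ under $\pi(\cdot\mid W)$. In particular $\sV_W(\Ind{B},\Ind{B})=D_W(B)$, and
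\begin{equation}\label{eq:varcompare}
0\leq\sV_W(f,f)=\min_{a\in\R}\sum_{x\in W}\pi(x)(f(x)-a)^2\leq\Var(f).
\end{equation}
The form in Lemma~\ref{lem:energy} is
$$\langle f,g\rangle_W\equiv2\int_0^\infty\sV_W(P_tf,P_tg)\,dt.$$
The integrand decays exponentially by \eqref{eq:poincare}, \eqref{eq:varcompare} and Cauchy--Schwarz. The form is symmetric and positive semidefinite. Since $\frac d{dt}P_tf=-P_tQf$, integrating the derivative of $\sV_W(P_tf,P_tg)$ gives
\begin{equation}\label{eq:lyap}
\langle Qf,g\rangle_W+\langle f,Qg\rangle_W=2\,\sV_W(f,g).
\end{equation}

\subsection{Proof of the Energy Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Part (a) holds because $P_t$ fixes constants. Part (b) is \eqref{eq:lyap} with $f=g=\Ind{B}$. For (d), combine \eqref{eq:varcompare} and \eqref{eq:poincare} to get
$$\|\Ind{B}\|_W^2\leq\Trel\Var(\Ind{B})\leq\Trel\,\pi(B).$$

It remains to prove (c). Define $\Gamma(x,y)\equiv\langle g_x,g_y\rangle_W$ on $\bV^2$. We must show that $\Gamma(x,x)\leq M_W$ for every $x\in\bV$. By \eqref{eq:varcompare},
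$$\Gamma(v,v)\leq2\int_0^\infty\Var(P_tg_v)\,dt=u(v)\leq M_W\qquad(v\in W).$$
It is therefore enough to show that $\Gamma$ attains its maximum over $\bV^2$ at a point of $\Delta_W\equiv\{(v,v):v\in W\}$. We do so with a maximum principle.

First observe that
$$Qg_x=\sum_{z\neq x}q^*(x,z)\,(g_x-g_z).$$
Indeed, at a point $z\neq x$ the two sides are $-q(z,x)/\pi(x)$ and $-q^*(x,z)/\pi(z)$, which agree. At $x$ they agree because $Q$ and $Q^*$ have the same total jump rates. Inserting this identity into \eqref{eq:lyap}, with $f=g_x$ and $g=g_y$, gives
\begin{multline}\label{eq:maxprinciple}
\sum_{z\neq x}q^*(x,z)\big(\Gamma(x,y)-\Gamma(z,y)\big)+\sum_{z\neq y}q^*(y,z)\big(\Gamma(x,y)-\Gamma(x,z)\big)\\
=\frac{2\,\Ind{\{(x,y)\in\Delta_W\}}}{\pi(x)}-\frac{2\,\Ind{W}(x)\,\Ind{W}(y)}{\pi(W)}.
\end{multline}

Suppose that no maximizer of $\Gamma$ lies in $\Delta_W$. At any maximizer $(x,y)$, every term on the left of \eqref{eq:maxprinciple} is non-negative and the right-hand side is non-positive. So all the terms vanish. The set of maximizers is thus closed under moving either coordinate along a transition of $Q^*$. Since $Q^*$ is irreducible, this set is all of $\bV^2$. It then contains $\Delta_W$, a contradiction.
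\end{proof}

\section{Final remarks}\label{sec:final}

\begin{itemize}
\item We have not determined the optimal constants. The best $K$ in \eqref{eq:oliveira} lies in $[1,2]$, and the best constant in Theorem~\ref{thm:main} lies in $[1,25]$. Does $\E[C]\leq\Tavg$ hold for all reversible chains? This would be an equality on complete graphs by \eqref{eq:complete}, and an asymptotic equality for the chains of Proposition~\ref{prop:sharp}.

\item One cannot replace $\Tmax$ by $\Tavg$ in the bound on $\E[C_k]$, even with a larger constant. Take $\mu_i\equiv1$ in Proposition~\ref{prop:sharp}. Fix $k$, then take $m$ large and $\delta$ small. By the law of large numbers, $k+1$ equally spaced walkers in $[m/2,m]$ are likely to stay apart until time $m/4$. So $\E[C_k]\geq m/5$, while $\Tavg$ is close to $m$.

\item Theorem~\ref{thm:main} does not give the order of $\E[C]$ for every chain. On the star, $\Tavg$ is of order $n$ and $\E[C]$ is of order $\ln n$. Proposition~\ref{prop:sharp} indicates that a characterization of $\E[C]$ up to universal constants must use more than the eigenvalues.
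\end{itemize}

\end{document}
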